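\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem*{QUES}{Question}
\theoremstyle{definition}
\newtheorem{DFN}[THM]{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{Hajnal and Szemer\'edi's theorem for sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $r\ge3$, if $p\ge Cn^{-2/(r+1)}$, then asymptotically almost surely every spanning subgraph of $G(n,p)$ with minimum degree at least $(1-1/r+\gamma)np$ has a $K_r$-packing that misses only $O\big(\max\{p^{-2},\,n^{3-r}p^{1-\binom r2}\}\big)$ vertices. The range of $p$, the constant $1-1/r$, and the order of the leftover are all best possible. We also show that the only obstruction is local: if $r$ divides $n$ and every vertex keeps a constant fraction of its copies of $K_r$, then the subgraph has a $K_r$-factor. Both results rest on an embedding theorem for clique factors in sparse regular tuples, whose proof uses neither absorbers nor inheritance of regularity.
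\end{abstract}

\section{Introduction}

\subsection{Clique packings in subgraphs of random graphs}

A \emph{$K_r$-packing} in a graph is a family of vertex-disjoint copies of $K_r$. It is a \emph{$K_r$-factor} if it covers every vertex. If $r$ divides $n$, then every $n$-vertex graph of minimum degree at least $(1-1/r)n$ has a $K_r$-factor. This is due to Corr\'adi and Hajnal~\cite{CH} for $r=3$ and to Hajnal and Szemer\'edi~\cite{HS} in general. The threshold for a $K_r$-factor in $G(n,p)$ was found by Johansson, Kahn, and Vu~\cite{JKV}.

The framework of local resilience~\cite{SV} combines these two problems. How large a $K_r$-packing must a spanning subgraph $G\subset G(n,p)$ with $\delta(G)\ge(1-1/r+\gamma)np$ contain? For constant $p$, Huang, Lee, and Sudakov~\cite{HLS} showed that a.a.s.\ all but $O(p^{-2})$ vertices can be covered. Balogh, Lee, and Samotij~\cite{BLS} proved the same bound for $r=3$ and $p\ge C(\log n/n)^{1/2}$, and suggested that an analogue should hold for larger cliques.

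Three later results address general $r$. Conlon, Gowers, Samotij, and Schacht~\cite{CGSS} covered all but $\gamma n$ vertices when $p\ge Cn^{-2/(r+1)}$. This range is optimal, since for $p\ll n^{-2/(r+1)}$ one can destroy all copies of $K_r$ by deleting $o(np)$ edges at each vertex. The sparse bandwidth theorem of Allen, B\"ottcher, Ehrenm\"uller, and Taraz~\cite{ABET} gives a leftover of $O(p^{-2})$, but only for $p\ge C(\log n/n)^{1/(r-1)}$. This restriction comes from the sparse blow-up lemma~\cite{ABHKP} and persists in recent work~\cite{ABKN}. Finally, Nenadov and \v{S}kori\'c~\cite{NS} obtained a leftover of $O(p^{-(r+1)/2})$ for $Cn^{-2/(r+1)}\le p\le(\log n)^{-2/(r-1)}$, which removes the logarithm from the theorem of~\cite{BLS}. They also proved a lower bound. Let
\[
L=L(n,p)=\max\Big\{p^{-2},\ n^{3-r}p^{1-\binom r2}\Big\}.
\]

\begin{THM}[{\cite[Section~3]{NS}}]\label{thm_lower}
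Let $r\ge3$ and $\eps>0$. If $n^{-2/(r+1)}\le p\ll1$, then a.a.s.\ $G(n,p)$ has a spanning subgraph of minimum degree at least $(1-\eps)np$ in which $\Omega(L)$ vertices lie in no copy of $K_r$.
\end{THM}

For every $r\ge4$ these bounds leave a polynomial gap. For example, when $r=4$ and $n^{-2/5}\ll p\ll n^{-1/3}$, they place the leftover between $n^{-1}p^{-5}$ and $p^{-5/2}$. Our main theorem closes the gap for all $r$ and $p$.

\begin{THM}\label{thm_main}
For every $r\ge3$ and $\gamma>0$, there are constants $C$ and $D$ such that if $p\ge Cn^{-2/(r+1)}$, then a.a.s.\ every spanning subgraph $G\subset G(n,p)$ with $\delta(G)\ge(1-1/r+\gamma)np$ has a $K_r$-packing that covers all but at most $DL$ vertices.
\end{THM}

The constant $1-1/r$ cannot be lowered, as one sees by intersecting $G(n,p)$ with a slightly unbalanced complete $r$-partite graph. Note that $L=p^{-2}$ exactly when $p\ge n^{-2/(r+2)}$ or $r=3$.

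We can also say which vertices are missed. Call a vertex of $G$ \emph{$\beta$-rich} if it lies in at least $\beta n^{r-1}p^{\binom r2}$ copies of $K_r$ in $G$, and \emph{$\beta$-poor} otherwise.

\begin{THM}\label{thm_rich}
For every $r\ge3$ and $\beta,\gamma>0$, there is a constant $C$ such that if $p\ge Cn^{-2/(r+1)}$, then a.a.s.\ every spanning subgraph $G\subset G(n,p)$ with $\delta(G)\ge(1-1/r+\gamma)np$ has a $K_r$-packing that covers all but at most $r-1$ of its $\beta$-rich vertices. In particular, if $r$ divides $n$ and all vertices are $\beta$-rich, then $G$ has a $K_r$-factor.
\end{THM}

Nenadov and \v{S}kori\'c~\cite[Question~1]{NS} raised the problem of obtaining a $K_r$-factor in this range of $p$ from an additional hypothesis on $G$. For $p\gg(\log n/n)^{1/(r-1)}$, the last sentence of Theorem~\ref{thm_rich} follows from work of Allen, B\"ottcher, Ehrenm\"uller, Schnitzer, and Taraz~\cite{ABEST}. See~\cite{FSST} for a related result on triangles.

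\subsection{Embedding theorem for sparse regular tuples}

A pair $(V_1,V_2)$ of disjoint vertex sets is \emph{$(\eps,p)$-regular} if, whenever $U_i\subset V_i$ and $|U_i|\ge\eps|V_i|$, the edge densities of $(U_1,U_2)$ and $(V_1,V_2)$ differ by at most $\eps p$. A copy of $K_r$ is \emph{across} $(V_1,\dots,V_r)$ if it has one vertex in each $V_i$.

Regularity alone does not yield a factor. The embedding theorems of~\cite{BLS}, \cite{ABHKP}, and Truji\'c~\cite{Tr} (which treats cycles, including triangles for $p\ge Cn^{-1/2}$) assume in addition that neighbourhoods inherit regularity. We only ask that every vertex be in the right number of cliques, up to a constant factor. Truji\'c~\cite{Tr} suggested a hypothesis of this kind for cycles.

\begin{DFN}
A tuple $(V_1,\dots,V_r)$ of disjoint sets of equal size $N$ is \emph{$(\delta,\eps,p)$-clique-regular} if every pair $(V_i,V_j)$ is $(\eps,p)$-regular with density at least $\delta p$, and every vertex of the tuple lies in at least $\delta N^{r-1}p^{\binom r2}$ and at most $\delta^{-1}N^{r-1}p^{\binom r2}$ copies of $K_r$ across it.
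\end{DFN}

\begin{THM}\label{thm_embed}
For every $r\ge3$ and $\delta>0$ there is an $\eps>0$ such that for every $\xi>0$ there is a $C$ with the following property. If $p\ge Cn^{-2/(r+1)}$, then a.a.s.\ every $(\delta,\eps,p)$-clique-regular tuple in a subgraph of $G(n,p)$ whose parts have at least $\xi n$ vertices has a $K_r$-factor.
\end{THM}

\subsection{Outline of the paper}

Section~\ref{sec_prelim} lists the results that we quote, and Section~\ref{sec_outline} describes the strategy. Section~\ref{sec_random} collects properties of $G(n,p)$. In Section~\ref{sec_poor} we bound the number of poor vertices, and in Section~\ref{sec_decomp} we reduce the problem to clique-regular tuples. Section~\ref{sec_embed} proves Theorem~\ref{thm_embed} and then deduces Theorems~\ref{thm_rich} and~\ref{thm_main}. We end with some open problems.

\subsection{Notation}

Fix $r\ge3$, and let $\Gamma=G(n,p)$ have vertex set $[n]$. A \emph{clique} is a copy of $K_r$, identified with its vertex set. We always assume that $p\ge n^{-2/(r+1)}$, so $np\ge\sqrt n$. Put
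\[
m=\tbinom r2,\qquad \Lambda=n^{r-2}p^{m-1},\qquad \Delta=n^{r-1}p^m=\Lambda np .
\]
Thus $L=\max\{p^{-2},n/\Lambda\}$. Since $n^{s-2}p^{\binom s2-1}=(np^{(s+1)/2})^{s-2}$, we have
\begin{equation}\label{eq_ext}
n^{r-s}p^{m-\binom s2}\le\Lambda\qquad(2\le s\le r).
\end{equation}
Let $\cL(x)$ be the family of $(r-1)$-sets that form a clique of $\Gamma$ with the vertex $x$. We write $\deg(v,Z)$ for the number of $\Gamma$-neighbours of $v$ in $Z$. Logarithms are natural, $n$ is large, and inessential roundings are ignored. For constants, $a\ll b$ means that $a$ is small enough in terms of $b$ and $r$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Sparse regularity lemma}

We use the regularity lemma of Kohayakawa and R\"odl~\cite{Koh} in the form given in~\cite[Theorem~2.3]{BLS}, specialised to subgraphs of $\Gamma$.

\begin{THM}\label{thm_reg}
For every $\eps>0$ there is a $K$ such that a.a.s.\ every spanning subgraph of $\Gamma$ has a vertex partition $V_0,V_1,\dots,V_t$ with $1/\eps\le t\le K$, $|V_0|\le\eps n$, and $|V_1|=\dots=|V_t|$, in which each of $V_1,\dots,V_t$ forms an $(\eps,p)$-regular pair with at least $(1-\eps)t$ of the others.
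\end{THM}

The accompanying counting lemma is due to Conlon, Gowers, Samotij, and Schacht.

\begin{THM}[{\cite[Theorem~1.6(ii)]{CGSS}}]\label{thm_count}
For all $d,\eta>0$ there is an $\eps>0$ such that for every $\xi>0$ there is a $C$ for which the following holds a.a.s.\ if $p\ge Cn^{-2/(r+1)}$. Let $G\subset\Gamma$, and let $V_1,\dots,V_r$ be disjoint sets of size $N\ge\xi n$ such that each $(V_i,V_j)$ is $(\eps,p)$-regular in $G$ with density $d_{ij}p\ge dp$. If $U_i\subset V_i$ and $|U_i|\ge\eta N$ for all $i$, then $G$ has $(1\pm\eta)\prod_i|U_i|\prod_{i<j}(d_{ij}p)$ cliques across $(U_1,\dots,U_r)$.
\end{THM}

In~\cite{CGSS} this is stated for $U_i=V_i$ and equal densities, and the form above follows by averaging. To allow unequal densities, keep a uniformly random set of $dpN^2$ edges in each pair. The new pairs are $(3\eps,p)$-regular with probability $1-e^{-\Omega(n^2p)}$, and all cliques survive with the same probability. To allow subsets, average over subsets of the $U_i$ of size exactly $\eta N$. These form $(2\eps/\eta,p)$-regular pairs of densities $(d_{ij}\pm\eps)p$.

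\subsection{Hypergraph containers}

We need the container theorem of Balogh, Morris, and Samotij; see also Saxton and Thomason~\cite{ST}.

\begin{THM}[{\cite[Theorem~2.2]{BMS}}]\label{thm_cont}
For all $k\ge1$ and $c,\eps>0$ there is a $C$ with the following property. Let $\cK$ be a $k$-uniform hypergraph, and let $\mathcal T$ be an increasing family of vertex sets, each of which has at least $\eps v(\cK)$ vertices and spans at least $\eps e(\cK)$ edges. Let $\tau\in(0,1)$, and suppose that for $1\le i\le k$, every $i$ vertices lie in at most $c\tau^{i-1}e(\cK)/v(\cK)$ edges. Then there are a family $\cF$ of vertex sets of size at most $C\tau v(\cK)$ and sets $Q(F)\notin\mathcal T$ for $F\in\cF$ such that every independent set $I$ satisfies $F\subset I\subset F\cup Q(F)$ for some $F\in\cF$.
\end{THM}

\subsection{Bounding large deviations}

We use the inequalities of Chernoff, Harris, and McDiarmid in their usual forms~\cite{JLR}, as well as the following two. Let $Y$ count the members of a family of $k$-edge graphs on $[n]$ that are contained in $\Gamma$, where $k$ is fixed.

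Janson's inequality~\cite{JLR} states that $P(Y\le\Ex Y-t)\le\exp(-t^2/(2\overline\Delta))$. Here $\overline\Delta$ is the expected number of ordered pairs of members, possibly equal, that share an edge and are both present.

Next, suppose that for every nonempty edge set $I$, the expected number of present members containing $I$, given $I\subset\Gamma$, is at most $E'$. The Kim--Vu inequality~\cite{KV} gives $|Y-\Ex Y|=O\big(\sqrt{E'\max\{E',\Ex Y\}}\log^kn\big)$ with probability at least $1-n^{-3}$.

\section{Outline of the proof of Theorem~\ref{thm_main}}\label{sec_outline}

The proof has three steps.
\begin{enumerate}
\item Show that only $O(L)$ vertices are poor.
\item Remove a small packing so that almost all remaining rich vertices lie in clique-regular tuples.
\item Find a $K_r$-factor in each of these tuples.
\end{enumerate}
Step 1 applies the container theorem to all neighbourhoods of a set of poor vertices at once. Step 2 follows the scheme of~\cite{BLS}, and we use their balancing argument. The main work is in Step 3.

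Let $A$ be a random set of cliques across the tuple, with polylogarithmically many at each vertex. As in~\cite{JKV}, we study the number $\Phi(U)$ of perfect matchings of $A$ after a set $U$ of vertices is removed, and we look at a set $W$ of nearly maximal weight. Our weight is a normalisation of $\Phi(W)$ with a constant penalty for each vertex of $W$. We show that if $W\neq\emptyset$, then $r$ of its vertices can be covered at a cost smaller than their penalty. Hence $W=\emptyset$.

The difficulty is that $G$ is chosen after $\Gamma$ has been revealed, and two observations deal with it. First, $A$ is so sparse that we can take a union bound over all possible $A$, much as Lee and Sudakov~\cite{LS} do for Hamilton cycles. Consequently, every family of sets defined in terms of $\Phi$ contains no more than its fair share of the cliques of $\Gamma$. Second, we do not take $W$ to be an exact maximiser, but sample it with probability proportional to a high power of its weight. Then $W$ depends only weakly on the edges of $A$ at any one vertex, so these edges still behave like a fresh sample. This is the exponential mechanism of McSherry and Talwar~\cite{MT}, and its use to preserve the validity of a sample comes from adaptive data analysis~\cite{Dw}.

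\section{Properties of random graphs}\label{sec_random}

For $B\subset[n]$, let $\partial B$ be the set of vertices $y$ such that more than $\Delta/\log n$ members of $\cL(y)$ meet $B$.

\begin{PROP}\label{prop_random}
There is an absolute constant $K_0$ such that a.a.s.\ the following hold.
\begin{enumerate}[(i)]
\item Every vertex $x$ has degree $(1+o(1))np$, and $|\cL(x)|=\binom{n-1}{r-1}p^m\pm\Delta/\log^2n\le\Delta$.
\item Any two vertices lie in at most $\Lambda\log^mn=o(\Delta)$ common cliques.
\item Every $Z\subset[n]$ satisfies $\sum_v(\deg(v,Z)-p|Z|)^2\le K_0np|Z|$.
\item If $|B|\le n^{2/3}$, then $|\partial B|\le n^{-1/3}|B|$. In particular, $\partial B=\emptyset$ if $|B|<n^{1/3}$.
\end{enumerate}
\end{PROP}
\begin{proof}
The degree estimate is Chernoff's inequality. The clique counts in (i) and (ii) follow from the Kim--Vu inequality, where (\ref{eq_ext}) allows us to take $E'=O(\Lambda)$. The adjacency matrix of $\Gamma$ a.a.s.\ differs from the all-$p$ matrix by $O(\sqrt{np})$ in operator norm~\cite[Theorem~5.2]{LR}, which gives (iii). By (ii), every $y\in\partial B$ has $\deg(y,B)\ge np/\log^{m+1}n\ge2p|B|$. So (iii) yields $|\partial B|\le4K_0|B|\log^{2m+2}n/(np)$, and (iv) follows.
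\end{proof}

A \emph{test} is a family of $(r-1)$-subsets of $[n]$, and a \emph{dictionary} is a collection of at most $\exp(\log^2n)$ tests. A vertex $x$ is \emph{typical} for a dictionary $\cD$ if
\[
|\cL(x)\cap\cS|\le p^m|\cS|+\Delta/\log n\qquad\text{for all }\cS\in\cD .
\]
Let $\ell_0=\lceil p^{-1}\log^{10}n\rceil$, and note that $\ell_0\le n^{1/2+o(1)}$.

\begin{LEMMA}\label{lem_dict}
Fix a list of at most $\exp(n\log^7n)$ dictionaries, independently of $\Gamma$. Then a.a.s., for each dictionary on the list, all but at most $\ell_0$ vertices are typical.
\end{LEMMA}
\begin{proof}
Fix a dictionary, a set $X$ of $\ell_0$ vertices, and a test $\cS_x$ from the dictionary for each $x\in X$. Let $Y$ count the pairs $(x,S)$ with $x\in X$, $S\in\cL(x)\setminus\cS_x$, and $S\cap X=\emptyset$. Then
\[
\Ex Y\ge\sum_{x\in X}p^m\left(\tbinom{n-\ell_0}{r-1}-|\cS_x|\right).
\]
If Proposition~\ref{prop_random}(i) holds and each $x\in X$ fails the test $\cS_x$, then $Y\le\Ex Y-\ell_0\Delta/(2\log n)$. By (\ref{eq_ext}), $\overline\Delta=O(\ell_0\Delta\Lambda)$. So by Janson's inequality, this deviation has probability $\exp(-\Omega(\ell_0np/\log^2n))$. There are at most $\exp(n\log^7n+2\ell_0\log^2n)$ choices for the dictionary, $X$, and the tests. Since $\ell_0np\ge n\log^{10}n$ and $np\ge\sqrt n$, the union bound applies.
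\end{proof}

\section{Bounding the number of poor vertices}\label{sec_poor}

\begin{THM}\label{thm_poor}
There are $\beta,C,D>0$, depending only on $r$, such that if $p\ge Cn^{-2/(r+1)}$, then a.a.s.\ every spanning $G\subset\Gamma$ with $\delta(G)\ge(1-1/r)np$ has at most $DL$ vertices that are $\beta$-poor.
\end{THM}
\begin{proof}
Let $k=\binom{r-1}2$ and $\eps=1/(20r^2)$, and choose $1/C,\beta\ll1/D\ll\alpha\ll\zeta\ll\eps$. Implicit constants in this proof depend only on $r$. Put
\[
\ell=\lceil DL\rceil,\qquad\tau=\min\{\alpha p,(np)^{-2/r}\},\qquad p'=\tau/\alpha\le p,\qquad z=np\,\tau^{r/2}.
\]
We claim that
\begin{equation}\label{eq_par}
p\le z\le1,\qquad 1\le\ell p^2z^{r-3}\le2D,\qquad\ell p\le\zeta np'.
\end{equation}
The first statement holds because $z=\min\{\alpha^{r/2}np^{(r+2)/2},1\}$ and $np^{r/2}\to\infty$. For the second, let $z_0=\min\{np^{(r+2)/2},1\}$ and observe that $Lp^2=z_0^{3-r}$ and $\alpha^{r/2}z_0\le z\le z_0$. If $p'=p$, the third follows from $L\le n/C^2$. Otherwise $L=p^{-2}$ and $np'\ge(np)^{1-2/r}/p$, and it follows again. Note also that $np'\ge n^{1/3}$ and $\ell\le\zeta n$.

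Fix a set $X$ of $\ell$ vertices, let $U=[n]\setminus X$, and reveal the edges of $\Gamma$ between $X$ and $U$. Call $X$ \emph{fair} if every $x\in X$ has at most $2np$ neighbours in $U$, and the inequality in Proposition~\ref{prop_random}(iii) holds whenever $Z$ is contained in one of $X,U$ and $v$ ranges over the other. A \emph{system} is a choice of sets $N_x\subset N_\Gamma(x)\cap U$ for $x\in X$, at least $3\ell/4$ of which have size at least $(1-1/r-\eps)np$.

Given a graph $Q$ on $U$ and $y\in U$, let $Z_y$ be the set of vertices of $U$ that are not adjacent to $y$ in $Q$, including $y$. Call $y$ \emph{weak} if $|Z_y|>(1/r+3\eps)n$. Call $Q$ \emph{thick} if it has fewer than $\eps n$ weak vertices.

\begin{CLAIM}\label{claim_cont}
For every fair $X$ and every system, there is a family $\cF$ of graphs on $U$, each with at most $\zeta n^2p'$ edges, and a graph $Q(F)$ that is not thick for each $F\in\cF$, with the following property. Every graph $I$ on $U$ that has no $K_{r-1}$ inside any $N_x$ satisfies $F\subset I\subset F\cup Q(F)$ for some $F\in\cF$.
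\end{CLAIM}
\begin{proof}
Let $Q$ be thick. Say that $(x,y)\in X\times U$ is \emph{spoiled} if $y$ is a weak $\Gamma$-neighbour of $x$, or if $y$ is not weak and $\deg(x,Z_y)>(1/r+4\eps)np$. By fairness, for each $Z\subset U$ only $O(1/p)$ vertices $x\in X$ have $\deg(x,Z)>p|Z|+\eps np$. As $\ell\ge Dp^{-2}$, the number of spoiled pairs is at most $2\eps\ell np+O(n/p)\le3\eps\ell np$.

Hence at least $\ell/2$ vertices $x$ have $|N_x|\ge(1-1/r-\eps)np$ and lie in at most $12\eps np$ spoiled pairs. For such an $x$, build a $K_{r-1}$ in $Q[N_x]$ greedily from vertices $y$ with $(x,y)$ not spoiled. At each step there are at least
\[
(1-1/r-13\eps)np-(r-2)(1/r+4\eps)np\ge np/(2r)
\]
choices. So there are $\Omega(\ell(np)^{r-1})$ pairs $(x,S)$ such that $S\subset N_x$ spans a $K_{r-1}$ in $Q$.

For $S\subset U$, let $d(S)$ be the number of common $\Gamma$-neighbours of $S$ in $X$. Let $M_s=\sum_{|S|=s}d(S)^2$ and $\mu_s=\max\{1,\ell p^s\}$. By fairness, $\sum_{y\in U}\deg(y,Z)^2\le2np^2|Z|^2+2K_0np|Z|$ for all $Z\subset X$. Applying this to common neighbourhoods of $(s-1)$-sets gives $M_s\le2np^2M_{s-1}+O(\ell(np)^s)$. Since $M_0=\ell^2$, we get $M_s=O(\ell(np)^s\mu_s)$ for $s\le r-1$.

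Call an $(r-1)$-set $S$ \emph{light} if $d(S')\le K\mu_{|S'|}$ for all $S'\subset S$ with $|S'|\ge2$. The number of pairs $(x,S)$ with $S\subset N_x$ and $S$ not light is at most
\[
\sum_{s=2}^{r-1}(2np)^{r-1-s}\frac{M_s}{K\mu_s}=O\big(\ell(np)^{r-1}/K\big).
\]
Fix $K=K(r)$ so large that this is at most half of the lower bound in the previous paragraph but one.

Let $\cK$ be the $k$-uniform hypergraph on $\binom U2$ whose edges are the sets $\binom S2$, where $S$ is a light $(r-1)$-set contained in some $N_x$. A light set lies in at most $K\mu_{r-1}$ of the $N_x$. So every thick graph spans $\Omega(\ell(np)^{r-1}/\mu_{r-1})$ edges of $\cK$. On the other hand,
\[
e(\cK)\le\min\{\ell(2np)^{r-1},n^{r-1}\}=O(\ell(np)^{r-1}/\mu_{r-1}).
\]
Thick graphs form an increasing family that includes the complete graph, and each has $\Omega(n^2)$ edges. In particular, $e(\cK)/v(\cK)=\Theta(\ell p^2(np)^{r-3}/\mu_{r-1})$.

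Consider $i$ pairs that span $s\le r-1$ vertices, so that $i\le\binom s2$. The number of edges of $\cK$ containing them is at most
\[
\min\{K\mu_s(2np)^{r-1-s},n^{r-1-s}\}=O(\mu_s(np)^{r-1-s}/\mu_{r-1}).
\]
Moreover, by (\ref{eq_par}),
\[
\tau^{\binom s2-1}\ell p^2(np)^{s-2}=\ell p^2\big(np\,\tau^{(s+1)/2}\big)^{s-2}\ge\ell p^2z^{s-2}\ge\mu_s .
\]
So the $i$ pairs lie in $O(\tau^{i-1}e(\cK)/v(\cK))$ edges. Theorem~\ref{thm_cont} now applies, and the members of $\cF$ have $O(\tau n^2)\le\zeta n^2p'$ edges.
\end{proof}

Let $\Gamma'$ be obtained by keeping each edge of $\Gamma$ independently with probability $p'/p$. Given the edges between $X$ and $U$, the graph $\Gamma'[U]$ is binomial with density $p'$. For $F\in\cF$, fix a set $Y$ of $\eps n$ weak vertices of $Q(F)$, and let $\Sigma(F)=\sum_{y\in Y}|N_{\Gamma'}(y)\cap Z_y|$. Call $F$ \emph{bad} if
\[
F\subset\Gamma'\qquad\text{and}\qquad\Sigma(F)\le(1/r+2\eps)np'|Y| .
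\]
By the inequalities of Chernoff and Harris, $F$ is bad with probability at most $(p')^{|F|}e^{-\Omega(n^2p')}$. We have $\sum_{F\in\cF}(p')^{|F|}\le n^2(e/\zeta)^{\zeta n^2p'}$. Each fair $X$ has at most $2^{2\ell np}$ systems, and $n^\ell2^{2\ell np}\le2^{3\zeta n^2p'}$ by (\ref{eq_par}). As $\zeta$ is small, a.a.s.\ no fair set and system give rise to a bad $F$. By Markov's inequality, a.a.s.\ $\Gamma$ is such that this event has conditional probability at least $3/4$. Fix such a $\Gamma$ that also satisfies Proposition~\ref{prop_random}.

Suppose that $G$ has a set $X$ of $\ell$ poor vertices. Then $X$ is fair. The sets $N_x=N_G(x)\setminus X$ form a system, since only $O(1/p)$ vertices have more than $\eps np$ neighbours in $X$. The expected number of copies of $K_{r-1}$ in $G\cap\Gamma'$ that lie inside some $N_x$ is at most
\[
\beta\ell\Delta(p'/p)^k=\beta\,\ell p^2z^{r-3}\alpha^{1-k}n^2p'\le\zeta n^2p'/4 .
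\]
Also, $\Gamma\setminus G$ has maximum degree at most $(1/r+o(1))np$. We may therefore fix $\Gamma'$ so that no $F$ is bad, there are at most $\zeta n^2p'$ such copies, and $\Gamma'\setminus G$ has maximum degree at most $(1/r+\eps)np'$.

Delete an edge from each of these copies in $(G\cap\Gamma')[U]$, and apply Claim~\ref{claim_cont} to the resulting graph to obtain $F\subset\Gamma'$. Every edge of $\Gamma'[U]$ outside $Q(F)$ is in $\Gamma'\setminus G$, is in $F$, or was deleted. Hence $\Sigma(F)\le(1/r+\eps)np'|Y|+4\zeta n^2p'$. As $4\zeta\le\eps^2$, this shows that $F$ is bad, a contradiction.
\end{proof}

\section{Obtaining clique-regular tuples}\label{sec_decomp}

\begin{THM}\label{thm_decomp}
For every $\gamma>0$ there is a $\delta>0$ such that for all $\beta,\eps>0$ there are $C$ and $\xi>0$ for which the following holds a.a.s.\ if $p\ge Cn^{-2/(r+1)}$. The vertex set of every spanning $G\subset\Gamma$ with $\delta(G)\ge(1-1/r+\gamma)np$ can be partitioned into
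\begin{enumerate}[(i)]
\item a set $B$ containing at most $r-1$ vertices that are $\beta$-rich,
\item the vertex set of a $K_r$-packing in $G$, and
\item $(\delta,\eps,p)$-clique-regular tuples in $G$ whose parts have at least $\xi n$ vertices.
\end{enumerate}
\end{THM}
\begin{proof}
We may assume that $\gamma\le1/r$. Let $d=\gamma/4$, $\eta=\gamma/200$, $\delta=4^{-r}d^m$, and $\beta'=2^{-r}\beta$. Choose $\eps_2\ll\eps_1\ll\beta,\gamma,\eps$. Let $K$ be given by Theorem~\ref{thm_reg} for $\eps_2$, and let $\xi=1/(4K)$. We assume the conclusions of Theorem~\ref{thm_reg}, Proposition~\ref{prop_random}, and Theorem~\ref{thm_count} with parameters $d,\eps_1,\xi$. We also assume the conclusion of Lemma~\ref{lem_dict} for all one-test dictionaries whose test consists either of the $(r-1)$-sets across $r-1$ given disjoint sets, or of the $(r-1)$-sets meeting a given set. There are $e^{O(n)}$ of these.

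\medskip\noindent\emph{The partition.}
Apply Theorem~\ref{thm_reg} to $G$, and let $N\ge n/(2K)$ be the size of the clusters $V_1,\dots,V_t$. In the reduced graph, join two clusters if they form an $(\eps_2,p)$-regular pair of density at least $dp$. By Proposition~\ref{prop_random}(iii), $e_\Gamma(Y,Z)\le p|Y||Z|+o(n^2p)$ for all $Y,Z$. Summing the degrees in a cluster shows that the reduced graph has minimum degree at least $(1-1/r+\gamma-d-4\eps_2)t$. After moving fewer than $r$ clusters to $V_0$, we may assume that $r\mid t$ and that the minimum degree is at least $(1-1/r+\gamma/2)t$. By the Hajnal--Szemer\'edi theorem, the clusters split into \emph{teams} of $r$ pairwise adjacent clusters.

\medskip\noindent\emph{The cores.}
In each team, first delete the vertices that lie in more than $2N^{r-1}p^m$ cliques across the team. By Lemma~\ref{lem_dict}, each cluster has at most $\ell_0$ of them. Then repeatedly delete a vertex that lies in fewer than $2^{-r}(dp)^mN^{r-1}$ cliques across what remains of the team.

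No cluster loses $\eps_1N$ vertices in the second stage. Otherwise, at the first moment this happens, these vertices and the remainders of the other $r-1$ clusters would span fewer cliques than Theorem~\ref{thm_count} allows. Call the final remainders \emph{cores}, and let $V_0'$ be the set of vertices outside the cores. Then $|V_0'|\le3\eps_1n$.

\medskip\noindent\emph{The reservoir.}
Put each core vertex into a set $R$ independently with probability $1/2$. Given a family of cliques at a vertex $x$, consider the number of its members whose other vertices all lie in $R$, or all avoid $R$. By Proposition~\ref{prop_random}(i) and (ii), the squared effects of single vertices on this number sum to at most $r\Delta\Lambda\log^mn$. By McDiarmid's inequality, a deviation of $\Omega(\Delta)$ has probability $\exp(-\Omega(np/\log^mn))$. So we may fix $R$ such that:
\begin{enumerate}[(R1)]
\item each core has at most $0.6N$ vertices in $R$;
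\item each core vertex is in at least $\delta N^{r-1}p^m$ cliques of $G$ across its team whose other vertices lie in $R$;
\item each $\beta$-rich vertex of $V_0'$ is in at least $\beta'\Delta$ cliques of $G$ that avoid $R$.
\end{enumerate}
None of the cliques chosen below will meet $R$.

\medskip\noindent\emph{Covering the rich vertices of $V_0'$.}
We cover these vertices one at a time by disjoint cliques of $G$. Each step has a type $j\in\{0,1,2\}$, and $T_j$ denotes the set of vertices used so far in steps of type $j$. Let $T_0^+$ be the union of $T_0$ and all cores that contain at least $\eta N/2$ vertices of $T_0$. At all times,
\[
|T_0^+|\le(1+2/\eta)r|V_0'|\le\beta'n/8 .
\]
An uncovered rich vertex $x\in V_0'$ has priority $2$ if $x\in\partial T_1$. Failing that, it has priority $1$ if at least $\beta'\Delta/4$ members of $\cL(x)$ meet $T_0^+$, and priority $0$ otherwise. In each step we take a vertex of the highest available priority $j$ and cover it in a step of type $j$. The clique we use must avoid $R\cup T_0\cup T_1\cup T_2$, and if $j=0$ it must also avoid $T_0^+$.

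Every vertex served in a step of type $1$ fails the test consisting of the sets that meet the current $T_0^+$. Hence $|T_1|\le r\ell_0$ by Lemma~\ref{lem_dict}. Every vertex served in a step of type $2$ lies in $\partial T_1$. So Proposition~\ref{prop_random}(iv) gives $|T_2|\le n^{1/4}$ and $\partial T_2=\emptyset$.

Now let $x$ be an uncovered rich vertex of $V_0'$. The $r$ vertices used in one step meet $o(\Delta)$ members of $\cL(x)$. Once $x$ has priority greater than $j$, no step of type $j$ occurs until $x$ is covered. Therefore at most $\beta'\Delta/4+o(\Delta)$ members of $\cL(x)$ meet $T_0$, and $o(\Delta)$ meet $T_1\cup T_2$. If $x$ has priority $0$, the first bound holds for $T_0^+$ as well. By (R3), a suitable clique always exists.

Each core loses at most $\eta N/2+o(n)$ vertices in this process. Put the uncovered vertices of $V_0'$, all of which are poor, into $B$. Add to $B$ at most $r-1$ unused core vertices outside $R$, so that the number of remaining core vertices is divisible by $r$.

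\medskip\noindent\emph{Balancing.}
As long as each core has at least $N/4$ unused vertices outside $R$, Theorem~\ref{thm_count} provides an unused clique avoiding $R$ across any $r$ pairwise adjacent clusters. We check this condition at the end.

Any $r$ clusters have a common neighbour in the reduced graph. So for each $i>1$ there is a set $J_i$ of $r-1$ pairwise adjacent clusters, all adjacent to both $V_1$ and $V_i$. Remove one clique across $J_i\cup\{V_i\}$ and $r-1$ cliques across $J_i\cup\{V_1\}$. Modulo $r$, this lowers the size of the $i$th core by one and affects no other core except the first. After $O(1)$ such operations, the sizes of all cores but the first are divisible by $r$, and hence so is the size of the first. All sizes now lie between $(1-2\eta)N$ and $N$. Let $x_i\le2\eta N$ be the amount by which the $i$th size exceeds the smallest.

We finish as in~\cite[Lemma~5.1]{BLS}. By the degree condition, each cluster is adjacent to all members of at least $\gamma t/2$ teams. We can thus greedily assign such a team to each cluster so that no team is assigned more than $3/\gamma$ times. For each $i$ and each of the $r$ sets of $r-1$ clusters in the team assigned to $V_i$, remove $x_i/r$ cliques across $V_i$ and these clusters. This takes $x_i$ vertices from $V_i$ and equally many vertices from all clusters of the assigned team. At the end, the cores in each team have equal sizes. Each core loses at most $(1+3/\gamma)2\eta N\le N/25$ vertices here, so by (R1) it always has at least $N/4$ unused vertices outside $R$.

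The final cores have at least $N/2\ge\xi n$ vertices each, and together they contain $R$. Within a team they form $(\eps,p)$-regular pairs of density at least $\delta p$. The lower bound on the number of cliques at a vertex is (R2), and the upper bound comes from the first deletion.
\end{proof}

\section{Perfect clique packing in clique-regular tuples}\label{sec_embed}

We now prove Theorem~\ref{thm_embed}. We may assume that $\delta\le1/2$. Put
\[
b=\delta^2,\quad\rho=2^{-r-1}\delta,\quad\sigma=\frac{\rho^r}8,\quad c_1=\frac{\sigma^2b}{200r},\quad c_2=\Big(\frac{\delta\rho^r}4\Big)^{r-1},\quad\pi_0=\frac{c_2}2\Big(\frac\delta{96}\Big)^r .
\]
These constants, and the constants $c_3,c_4,c_5$ below, depend only on $r$ and $\delta$. Let $\kappa>0$ be sufficiently small in terms of $r$ and $\delta$. Take $\eps$ and $C$ from Theorem~\ref{thm_count} with $d=\delta$ and $\eta=\kappa/3$. Finally, let $k=4r^3$ and $\lambda=\log^5n$.

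Given disjoint sets $V_1,\dots,V_r$ with union $V$, a \emph{transversal} is a set with exactly one vertex in each $V_i$. A subset of $V$ is \emph{balanced} if it meets all $V_i$ in equally many vertices. Let $\Omega_a$ be the family of $(r-1)$-sets with one vertex in each $V_i$, $i\ne a$.

For a family $A$ of transversals and $U\subset V$, let $\Phi(U)$ be the number of partitions of $V\setminus U$ into members of $A$, and let
\[
\omega(U)=\lambda^{|U|/r}\Phi(U),\qquad F(U)=\kappa^{|U|}\omega(U).
\]
We write $U+S$ for a union of disjoint sets. If the sets in such a sum are not disjoint, then $\Phi$ and all functions derived from it are taken to be zero.

Given also $W,Y\subset V$, a \emph{basic test} is a family
\[
\{S\in\Omega_a:\ S\subset Y,\ \Phi(U+S)\ge\tau\},\qquad\text{where }a\in[r],\ |U\triangle W|\le k,\ \tau>0 .
\]
Let $\cD(Y)$ consist of the basic tests and of the complements in $\Omega_a$ of unions of at most $1/\pi_0$ basic tests contained in $\Omega_a$. It has $n^{O(1)}$ members. The number of choices of $V_1,\dots,V_r,W,Y$ and of an \emph{arbitrary} family $A$ of at most $2\lambda n$ transversals is $\exp(O(n\log^6n))$, and these choices do not involve $\Gamma$. So we may assume that $\Gamma$ satisfies Lemma~\ref{lem_dict} for all these dictionaries, as well as Proposition~\ref{prop_random} and Theorem~\ref{thm_count}.

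From now on, fix $\Gamma$ and a $(\delta,\eps,p)$-clique-regular tuple $(V_1,\dots,V_r)$ in a subgraph $G$ of $\Gamma$, with parts of size $N\ge\xi n$. Let $\cH$ be the hypergraph of the cliques of $G$ across it, and let $\bar d=|\cH|/N$. Then $\bar d\ge\delta N^{r-1}p^m=\Omega(\Delta)$, and all degrees in $\cH$ lie between $b\bar d$ and $\bar d/b$. Moreover, a balanced set with $uN\ge\kappa N$ vertices in each part spans $(1\pm\kappa)u^r|\cH|$ edges of $\cH$. All $o(1)$ terms below are uniform over the sets involved.

\subsection{Choosing the uncovered set}

Let $q=\lambda/\bar d$.

\begin{LEMMA}\label{lem_W}
There are $A\subset\cH$ and $W\subset V$ with the following properties.
\begin{enumerate}
\item[(A1)] Every vertex is in at most $2\lambda/b$ edges of $A$.
\item[(A2)] A balanced set with $uN\ge\kappa N$ vertices in each part spans $(1\pm2\kappa)u^r\lambda N$ edges of $A$.
\item[(W1)] $F(W)\ge e^{-N/\log n}\max_UF(U)>0$.
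\item[(W2)] $F(U)\le2F(W)$ whenever $|U\triangle W|\le k$.
\item[(W3)] If $|U\triangle W|\le k$, $y\in V$, and $\tau>0$, then $\cE=\{e\in\cH:y\in e,\ \Phi(U+e)\ge\tau\}$ satisfies $|\cE\cap A|=q|\cE|\pm\lambda/\log n$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Put each edge of $\cH$ into $A$ independently with probability $q$. Properties (A1) and (A2) hold with probability $1-o(1)$ by Chernoff's inequality and the union bound. Let $\theta=\log^2n$. Given $A$, choose $W$ with probability $F(W)^\theta/\Xi$, where $\Xi=\sum_{U\subset V}F(U)^\theta$. Note that $\Xi>0$, because $\Phi(V)=1$.

Property (W1) fails with probability at most $2^ne^{-\theta N/\log n}=o(1)$. If (W2) fails, then $F(W)^\theta<2^{-\theta}F(U)^\theta$ for some $U$ with $|U\triangle W|\le k$. Each $U$ serves at most $(n+1)^k$ sets $W$, so this has probability at most $(n+1)^k2^{-\theta}=o(1)$.

For (W3), fix $y$, and let $A_y$ be the set of edges of $A$ that avoid $y$. If $y\in U$, then $\Phi(U)$ is determined by $A_y$. Define
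\[
\widetilde F(U)=\begin{cases}F(U)&\text{if }y\in U,\\ \max\{F(U+e):y\in e\in\cH\}&\text{if }y\notin U,\end{cases}
\qquad\widetilde\Xi=\sum_U\widetilde F(U)^\theta .
\]
These quantities are also determined by $A_y$, and $0<\widetilde\Xi\le n^r\Xi$. For $y\notin U$ we have $F(U)=\kappa^{-r}\lambda^{-1}\sum_{y\in e\in A}F(U+e)$. So if (A1) holds, then $F\le(2\kappa^{-r}/b)\widetilde F$, and therefore
\begin{equation}\label{eq_stable}
\frac{F(W)^\theta}\Xi\le e^{O(\log^2n)}\,\frac{\widetilde F(W)^\theta}{\widetilde\Xi}\qquad\text{for all }W\subset V.
\end{equation}

Now condition on $A_y$ and fix a set $W$. The families $\cE$ in (W3) for this $y$ are determined. There are $n^{O(1)}$ of them, and each has at most $\bar d/b$ members. The edges of $A$ at $y$ have not been revealed. By Chernoff's inequality, one of these families violates (W3) with probability $e^{-\Omega(\log^3n)}$. Multiply this by the right-hand side of (\ref{eq_stable}) and sum over $W$. We find that the probability that (A1) holds and (W3) fails at $y$ is $e^{-\Omega(\log^3n)}$. A union bound over $y$ completes the proof.
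\end{proof}

Fix such $A$ and $W$. Then $|A|\le2\lambda N$, and $W$ is balanced since $\Phi(W)>0$. Our goal is to show that $W=\emptyset$. Let $\varphi(U)=\omega(U)/\omega(W)$. By (W2),
\begin{equation}\label{eq_bounded}
\varphi(U)\le2\kappa^{|W|-|U|}=O(1)\qquad\text{whenever }|U\triangle W|\le k .
\end{equation}
The next lemma says that $\varphi$ has an approximate mean value property with respect to all of $\cH$.

\begin{LEMMA}\label{lem_mean}
If $y_1,\dots,y_j\in V\setminus U$ are distinct and $|U\triangle W|+rj\le k$, then
\[
\varphi(U)=\bar d^{-j}\sum_{e_1,\dots,e_j}\varphi(U+e_1+\dots+e_j)+o(1),
\]
where each $e_i$ ranges over the edges of $\cH$ containing $y_i$.
\end{LEMMA}
\begin{proof}
Classifying matchings by the edge at $y_1$ gives
\[
\varphi(U)=\frac1\lambda\sum_{y_1\in e\in A}\varphi(U+e)=\frac1\lambda\int_0^\infty\big|\{e\in A:y_1\in e,\ \varphi(U+e)\ge t\}\big|\,dt .
\]
By (\ref{eq_bounded}), we may restrict the integral to a bounded interval, and (W3) then gives the case $j=1$. By Proposition~\ref{prop_random}(ii), only $o(\bar d)$ edges at $y_1$ contain one of $y_2,\dots,y_j$. By (\ref{eq_bounded}), their contribution is $o(1)$. Apply induction to the other terms.
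\end{proof}

\subsection{Uncovering vertices}

If $\varphi(U)>0$, call a transversal $e$, not necessarily a clique, \emph{heavy for $U$} if $\varphi(U+e)\ge c_1\varphi(U)$.

\begin{LEMMA}\label{lem_heavy}
Suppose that $|U\triangle W|\le3r^3$ and $\varphi(U)\ge1/n$. If $Y_a\subset V_a$ and $|Y_a|\ge\rho N$ for all $a$, then $Y=\bigcup_aY_a$ contains at least $\delta\rho^rN^r/4$ transversals that are heavy for $U$.
\end{LEMMA}
\begin{proof}
We write $\chi$ for positive quantities that depend only on $r,\delta,\kappa$ and tend to $0$ with $\kappa$. Their value may change from line to line.

Build a matching in $A$ one edge at a time. When $i>\kappa N$ vertices remain in each part, (A2) shows that there are $(1\pm2\kappa)\lambda i(i/N)^{r-1}$ choices. Since $\prod_{i\le N}(i/N)\ge e^{-N}$, the number of matchings with $(1-\kappa)N$ edges is at least
\[
\frac1{((1-\kappa)N)!}\prod_{i=\kappa N+1}^N(1-2\kappa)\lambda i(i/N)^{r-1}\ge\lambda^{(1-\kappa)N}e^{-(r-1)N-\chi N}.
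\]
There are at most $\binom N{\kappa N}^r\le e^{\chi N}$ possible uncovered sets, and $\kappa^{r\kappa N}\ge e^{-\chi N}$. So by (W1),
\[
\omega(W)\ge F(W)\ge\lambda^Ne^{-(r-1)N-\chi N}.
\]
On the other hand, (A1) gives $F(W)\le\kappa^{|W|}(2\lambda/b)^N$. Thus $|W|\le\chi N$. It follows that $U$ is balanced, with $uN\le\chi N$ vertices in each part, and that
\begin{equation}\label{eq_lower}
\Phi(U)\ge\lambda^{(1-u)N}e^{-(r-1)N-\chi N}.
\end{equation}

Let $\cF$ be the set of edges of $A$ that are not heavy for $U$. We claim that $|\cF|<\sigma\lambda N$. Suppose not. Give weight $1/2$ to the edges of $\cF$ and weight $1$ to all other edges, and build a perfect matching of $A-U$ one edge at a time. When $i>\kappa N$ vertices remain in each part, the available edges have total weight at most $(1+2\kappa)\lambda i(i/N)^{r-1}$.

If moreover $N-i\le\sigma bN/(4r)$, then by (A1) at least $\sigma\lambda N/2$ edges of $\cF$ are still available, and the bound improves by a factor of $1-\sigma/8$. This applies to at least $\sigma bN/(8r)$ of the steps. When $\kappa N$ vertices remain in each part, there are at most $(2\lambda/b)^{\kappa N}$ ways to complete the matching. Each perfect matching $M$ of $A-U$ arises in $((1-u)N)!/(\kappa N)!$ ways. Hence
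\begin{align*}
\sum_M2^{-|M\cap\cF|}&\le e^{-\sigma^2bN/(64r)}\Big(\frac{2\lambda}b\Big)^{\kappa N}\prod_{i=\kappa N+1}^{(1-u)N}(1+2\kappa)\lambda(i/N)^{r-1}\\
&\le\lambda^{(1-u)N}e^{-(r-1)N+\chi N-\sigma^2bN/(64r)}.
\end{align*}
Compare this with (\ref{eq_lower}). By Jensen's inequality, a uniformly random $M$ satisfies $\Ex|M\cap\cF|\ge\sigma^2bN/(100r)=2c_1N$. However,
\[
\Ex|M\cap\cF|=\sum_{e\in\cF}\frac{\varphi(U+e)}{\lambda\varphi(U)}<\frac{c_1|A|}\lambda\le2c_1N .
\]
This contradiction proves the claim.

So $A$ has at least $(1-2\kappa-\sigma)\lambda N$ heavy edges. Summing (W3) over $y\in V_1$, we see that $\cH$ has at least $(1-2\sigma)|\cH|$ heavy edges. We may assume that $|Y_a|=\rho N$ for all $a$. Then the number of heavy edges of $\cH$ in $Y$ is at least
\[
\big((1-\kappa)\rho^r-2\sigma\big)|\cH|\ge\delta\rho^rN^rp^m/2 .
\]
For $y\in Y_1\setminus U$, the sets $S\subset Y$ such that $S\cup\{y\}$ is a heavy transversal form a test in $\cD(Y)$. Let $h$ be the number of heavy transversals in $Y$. By Lemma~\ref{lem_dict}, the number of them that are cliques of $\Gamma$ is at most
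\[
p^mh+N\Delta/\log n+\ell_0\Delta=p^m\big(h+o(N^r)\big).
\]
Therefore $h\ge\delta\rho^rN^r/4$.
\end{proof}

Let $\cB(U)$ be the set of all $(S_1,\dots,S_r)\in\Omega_1\times\dots\times\Omega_r$ such that
\[
\varphi(U+S_1+\dots+S_r)\ge c_1^{r-1}\varphi(U).
\]

\begin{LEMMA}\label{lem_array}
Suppose that $|U\triangle W|\le2r^3$ and $\varphi(U)\ge n^{-1/2}$. If $\cS_a\subset\Omega_a$ and $|\cS_a|\ge\delta N^{r-1}/4$ for all $a$, then $\cS_1\times\dots\times\cS_r$ contains at least $c_2N^{r(r-1)}$ members of $\cB(U)$.
\end{LEMMA}
\begin{proof}
We build $S_1,\dots,S_r$ in $r-1$ rounds. In round $i$ we choose a transversal $e_i$ that is heavy for $U+e_1+\dots+e_{i-1}$, and we add its vertex in $V_{a+i}$ to $S_a$, with indices taken modulo $r$. We require that after round $i$, each partial set $S_a$ be contained in at least $2^{-i-2}\delta N^{r-1-i}$ members of $\cS_a$.

This holds for $i=0$. If it holds after round $i-1$, then by averaging, at least $2^{-i-2}\delta N\ge\rho N$ vertices of $V_{a+i}$ are suitable for $S_a$. As $a$ varies, $V_{a+i}$ runs over all parts. So Lemma~\ref{lem_heavy} gives at least $\delta\rho^rN^r/4$ choices for $e_i$. After the last round, $S_a\in\cS_a$ for all $a$, and $(S_1,\dots,S_r)\in\cB(U)$. Different choices give different tuples.
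\end{proof}

\subsection{Covering vertices}

We say that covering is \emph{$(j,c)$-cheap outside} a set $B$ if
\[
\varphi(U\setminus X)\ge c\,\varphi(U)-o(1)
\]
for every $U$ with $|U\triangle W|\le j$ and every transversal $X\subset U\setminus B$.

Let $X=\{x_1,\dots,x_r\}\subset U$ with $x_a\in V_a$, and let $\cL_a=\{S\in\Omega_a:S\cup\{x_a\}\in\cH\}$. If $|U\triangle W|\le2r^3$, then Lemma~\ref{lem_mean}, applied to $U\setminus X$ and the vertices $x_1,\dots,x_r$, gives
\begin{equation}\label{eq_cover}
\varphi(U\setminus X)=\bar d^{-r}\sum_{S_1\in\cL_1,\dots,S_r\in\cL_r}\varphi(U+S_1+\dots+S_r)+o(1).
\end{equation}
Let $B_0$ be the set of vertices that are not typical for $\cD(V)$. Then $|B_0|\le\ell_0$.

\begin{LEMMA}\label{lem_typical}
Covering is $(2r^3,c_3)$-cheap outside $B_0$, where $c_3=b^r\pi_0c_1^{r-1}$.
\end{LEMMA}
\begin{proof}
Let $U$ and $X\subset U\setminus B_0$ be given. We may assume that $\varphi(U)\ge n^{-1/2}$. Write $\cB=\cB(U)$, and let $\mu_a$ be the uniform measure on $\cL_a$. Since $|\cL_a|\ge b\bar d$, by (\ref{eq_cover}) it suffices to show that $(\mu_1\times\dots\times\mu_r)(\cB)>\pi_0$. Suppose not.

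Let $\pi_a=(96/\delta)^a\pi_0$. We shall find families $\cS_a\subset\Omega_a$ with $|\cS_a|\ge\delta N^{r-1}/4$ whose uniform measures $\nu_a$ satisfy
\begin{equation}\label{eq_hybrid}
(\nu_1\times\dots\times\nu_a\times\mu_{a+1}\times\dots\times\mu_r)(\cB)\le\pi_a .
\end{equation}
As $\pi_r=c_2/2$, the case $a=r$ contradicts Lemma~\ref{lem_array}.

Assume (\ref{eq_hybrid}) for $a-1$, and let $\nu$ be the product of the factors in it other than $\mu_a$. For $S\in\Omega_a$, let $g(S)$ be the probability that a $\nu$-random point, with $S$ inserted as the $a$th coordinate, lies in $\cB$. Sample $s=\lfloor1/(6\pi_{a-1})\rfloor$ points independently from $\nu$. Let $\cS_a$ consist of those $S\in\Omega_a$ that form a member of $\cB$ with none of these points. Then $\cS_a\in\cD(V)$, and
\[
\Ex\,\mu_a(\Omega_a\setminus\cS_a)\le s\pi_{a-1}\le\frac16,\qquad
\Ex\sum_{S\in\cS_a}g(S)=\sum_{S\in\Omega_a}g(S)(1-g(S))^s\le\frac{N^{r-1}}s .
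\]
By Markov's inequality, there is an outcome with $\mu_a(\cS_a)\ge1/2$ and $\sum_{S\in\cS_a}g(S)\le2N^{r-1}/s$. Since $x_a$ is typical,
\[
\delta N^{r-1}p^m/2\le|\cL_a\cap\cS_a|\le p^m|\cS_a|+\Delta/\log n,
\]
and so $|\cS_a|\ge\delta N^{r-1}/4$. The left-hand side of (\ref{eq_hybrid}) is the average of $g$ over $\cS_a$, which is at most $8/(\delta s)\le\pi_a$.
\end{proof}

It remains to deal with the vertices of $B_0$. To cover such a vertex, we first uncover the other vertices of one of its cliques. This in turn uncovers some vertices that we already know how to cover.

\begin{LEMMA}\label{lem_boost}
Let $r^3\le j\le2r^3$. If covering is $(j,c)$-cheap outside $B$, then it is $(j-r^3,c')$-cheap outside $\partial(W\cup\partial B)$, where $c'=b^{r^2}c^{(r-1)^2}/2$.
\end{LEMMA}
\begin{proof}
Let $|U\triangle W|\le j-r^3$, and let $X\subset U$ be a transversal that avoids $\partial(W\cup\partial B)$. Only $o(\bar d)$ members of each $\cL_a$ meet $W\cup\partial B$. By Proposition~\ref{prop_random}(ii), only $o(\bar d)$ members meet any given set of bounded size. So for at least $(b\bar d)^r/2$ of the tuples in (\ref{eq_cover}), the sets $S_a$ are pairwise disjoint and avoid $U\cup\partial B$.

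Fix such a tuple, let $t=r(r-1)$, and write $Y=S_1\cup\dots\cup S_r=\{y_1,\dots,y_t\}$. By (\ref{eq_cover}), it is enough to prove that
\begin{equation}\label{eq_uncover}
\varphi(U+Y)\ge b^tc^{(r-1)^2}\varphi(U)-o(1).
\end{equation}
Expand $\varphi(U)$ at $y_1,\dots,y_t$ by Lemma~\ref{lem_mean}. As $y_i\notin\partial B$, the terms in which some $e_i\setminus\{y_i\}$ meets $B$ contribute $o(1)$, by (\ref{eq_bounded}). In any other nonzero term, the set $(e_1\cup\dots\cup e_t)\setminus Y$ avoids $B$ and has $(r-1)^2$ vertices in each part. Split it into $(r-1)^2$ transversals and remove them one by one. All sets that occur are within distance $j$ of $W$, so
\[
\varphi(U+Y)\ge c^{(r-1)^2}\varphi(U+e_1+\dots+e_t)-o(1).
\]
There are at most $(\bar d/b)^t$ terms, and (\ref{eq_uncover}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_embed}]
Let $B_1=\partial(W\cup\partial B_0)$ and $B_2=\partial(W\cup\partial B_1)$. By Lemmas~\ref{lem_typical} and~\ref{lem_boost}, covering is $(2r^3,c_3)$-cheap outside $B_0$, $(r^3,c_4)$-cheap outside $B_1$, and $(0,c_5)$-cheap outside $B_2$. Here $c_3\ge c_4\ge c_5>0$ do not depend on $\kappa$, so we may assume that $4\kappa^r<c_5$.

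We claim that $|W|\le r|B_i|$ for $i=0,1,2$. Otherwise, as $W$ is balanced, there is a transversal $X\subset W\setminus B_i$. Then $\varphi(W\setminus X)\ge c_5-o(1)$, whereas $\varphi(W\setminus X)\le2\kappa^r$ by (\ref{eq_bounded}). This proves the claim.

For $i=0$ we get $|W|\le r\ell_0$, so $|B_1|\le n^{1/4}$ by Proposition~\ref{prop_random}(iv). For $i=1$ we then get $|W|\le rn^{1/4}$, and Proposition~\ref{prop_random}(iv) shows that $B_2=\emptyset$. Finally, for $i=2$ we get $W=\emptyset$. Thus $\Phi(\emptyset)>0$, and a perfect matching of $A$ is a $K_r$-factor of the tuple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rich}]
Take $\delta$ from Theorem~\ref{thm_decomp}, then $\eps$ from Theorem~\ref{thm_embed}, and then $\xi$ from Theorem~\ref{thm_decomp}. Let $C$ be large enough for both theorems. Decompose $G$ by Theorem~\ref{thm_decomp}, and add to the packing a $K_r$-factor of each tuple. Only the vertices of $B$ stay uncovered. If all vertices are rich and $r\mid n$, then $|B|$ is a multiple of $r$ that is smaller than $r$, so $B=\emptyset$.
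\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Take $\beta$ and $D$ from Theorem~\ref{thm_poor}, and apply Theorem~\ref{thm_rich} with this $\beta$. The resulting packing misses at most $DL+r-1\le(D+r)L$ vertices.
\end{proof}

\section{Concluding remarks}

The constant $D$ in Theorem~\ref{thm_main} depends only on $r$. We have not tried to optimise it. By Theorem~\ref{thm_rich}, an upper bound on the best constant follows from any bound on the number of poor vertices, and we do not know the best constant even for triangles.

The proof of Theorem~\ref{thm_embed} uses little about cliques beyond Theorem~\ref{thm_count} and the estimates of Section~\ref{sec_random}. This suggests the following question.

\begin{QUES}
Let $H$ be a strictly $2$-balanced graph containing a cycle, let $v(H)$ divide $n$, and let $p\ge Cn^{-1/m_2(H)}$, where $m_2(H)$ is the $2$-density of $H$. Is it a.a.s.\ true that every spanning $G\subset G(n,p)$ with $\delta(G)\ge(1-1/\chi(H)+\gamma)np$, in which each vertex lies in at least $\beta n^{v(H)-1}p^{e(H)}$ copies of $H$, has an $H$-factor?
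\end{QUES}

It would also be interesting to extend the method to connected spanning graphs, such as powers of Hamilton cycles. There, the effect of removing a few vertices on the number of embeddings seems harder to control.

\end{document}
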